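\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bp}{{\mathbb P}}
\newcommand{\bq}{{\mathbb Q}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\ba}{{\mathbb A}}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}

\begin{document}

\begin{center}
{\LARGE Calabi--Yau varieties in Gorenstein formats:}\\
\vspace{0.15in}
{\LARGE uniform finiteness and the possible weights}\\
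\vspace{0.2in}
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We prove that in each dimension, all nontrivial Gorenstein formats of all
codimensions together produce only finitely many families of polarised
Calabi--Yau varieties. We also determine which weights occur as the degrees of
the generators of a Calabi--Yau graded ring, and deduce a sharp bound for
their sum.
\end{abstract}

\section*{Introduction}

This paper determines how far the graded ring method can go in constructing
Calabi--Yau varieties. Let $X$ be a Calabi--Yau variety with an ample
$\bq$-Cartier Weil divisor $D$. Generators of degrees $w_1,\ldots,w_N$ of the
ring
\[ R(X,D)=\bigoplus_{m\geq 0}H^0(X,\cO_X(mD)) \]
embed $X$ in $\bp(w_1,\ldots,w_N)$. The method first predicts the weights from
the Hilbert series. It then realises the ring in a \emph{format}
\[ R(X,D)=S/(g_1,\ldots,g_c), \]
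where $g_1,\ldots,g_c$ is a regular sequence in the graded ring $S$ of a
\emph{key variety}. The key variety may be a weighted projective space, a cone
over a weighted Grassmannian or flag variety \cite{cr,qs}, or a variety defined
by generic unprojection equations.

Buckley and Szendr\H{o}i \cite{bs} computed the Hilbert series of Calabi--Yau
threefolds with cyclic quotient points and curves, and constructed new families
in this way. They asked how many families the method produces, and reported
that they could not find infinitely many \cite[Remark~3.7]{bs}. Brown, Kasprzyk
and Zhu \cite{bkz} later searched systematically through several formats, and
pointed out that their search has no stopping condition. There are infinitely
many key varieties, and a key variety usually has infinitely many gradings.

Our main result, Theorem~\ref{main}, answers the question for all formats at
once. If $R(X,D)$ lies in any format other than the trivial one
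$S=R(X,D)[g_1,\ldots,g_c]$, then $X$ is an anticanonical divisor in a Fano
variety $F$ with canonical singularities, and $D=-K_F|_X$. Consequently these
pairs $(X,D)$ form finitely many families in each dimension. We assume nothing
about the dimension, codimension, weights or singularities of the key variety.
The theorem also has a local form. Outside these finitely many families, every
one-parameter deformation of the affine cone over $(X,D)$ is equisingular, and
the cone is not smoothable.

Our second result, Theorem~\ref{weights}, concerns the first step of the method
and needs no format. It says that the weights of Calabi--Yau varieties of
arbitrary codimension are exactly the weights of Calabi--Yau hypersurfaces,
that is, the IP weight systems of Kreuzer and Skarke \cite{ks}. Combined with a
recent theorem of H.~Liu \cite{liu}, this gives
\[ w_1+\cdots+w_N\leq (s_{N-2}-1)(2s_{N-2}-3), \]
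where $s_0,s_1,s_2,\ldots=2,3,7,43,\ldots$ is Sylvester's sequence. The bound
is attained for every $N$. A similar bound holds for canonical rings of
varieties of general type.

Finiteness was proved for quasi-smooth weighted hypersurfaces by Johnson and
Koll\'ar \cite{jk}, and for quasi-smooth weighted complete intersections by
J.-J.~Chen \cite{chen}. Borisov and Li \cite{bl} proved birational boundedness
for complete intersections of base point free divisors in a class of Fano
varieties. For a fixed number of generators, finiteness without explicit bounds
can also be deduced from Birkar's theorem on polarised varieties \cite{birpol}
and a multiplicity bound as in \cite{kaw2}. The relation between deformations
of cones and extensions of varieties goes back to Pinkham \cite{pinkham}, who
showed that cones over elliptic curves of degree at least $10$ are not
smoothable. Cones over K3 surfaces were studied by Coughlan and Sano \cite{cs},
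and the principle that a Fano variety with an isolated non-rational point is a
cone appears in Ishii \cite{ishii}. Our proof of Theorem~\ref{main} uses
Koll\'ar components \cite{lx} and Birkar's boundedness of Fano varieties
\cite{bab}.

We do not settle whether all Calabi--Yau threefolds form finitely many
families; see \cite{efgms,xu} for recent progress, and Remark~\ref{limits} for
the limits of our results.

\section{Definitions and notation}

The ground field is $\bc$. We use the terminology of \cite{km} for
singularities of pairs. The log discrepancy of a divisor $E$ over $W$ is
written $A_W(E)$. An \emph{lc place} of a log canonical (lc) pair is a divisor
of log discrepancy zero. Unless stated otherwise, a graded ring is finitely
generated and non-negatively graded, with $\bc$ in degree zero.

A \emph{Calabi--Yau $n$-fold}, for $n\geq1$, is a normal projective variety $X$
of dimension $n$ with canonical singularities, $K_X\sim0$, and
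$H^i(X,\cO_X)=0$ for $0<i<n$. A \emph{polarisation} is an ample $\bq$-Cartier
Weil divisor $D$. We do not assume quasi-smoothness. The \emph{cone} over
$(X,D)$ is $Y=\spec R$, where $R=R(X,D)$, and its vertex is denoted by $o$.

We say that a class of pairs $(X,D)$ \emph{forms finitely many families} if the
numbers and degrees of the generators and relations of $R(X,D)$ are bounded.
The equations are then parametrised by a scheme of finite type, which can be
stratified so that the family of graded rings is flat over each stratum.

We will use the following known results.

\begin{itemize}
\item[(CM)] If $L$ is a $\bq$-Cartier Weil divisor on a klt variety $W$, then
$\cO_W(L)$ is Cohen--Macaulay \cite[Corollary~5.25]{km}. In particular it
satisfies Serre duality when $W$ is projective.

\item[(KV)] If moreover $\mu\colon W\to Z$ is projective and $L-K_W$ is
$\mu$-nef and $\mu$-big, then $R^i\mu_*\cO_W(L)=0$ for $i>0$
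(Kawamata--Viehweg vanishing).

\item[(IA)] Let $Y$ be a normal Cartier divisor in a normal Gorenstein variety
$W$. Then $(W,Y)$ is plt near $Y$ if and only if $Y$ is klt
\cite[Theorem~5.50]{km}, and it is lc near $Y$ if and only if $Y$ is lc
\cite{kaw1}.

\item[(KC)] Let $o$ be a closed point of a klt variety $W$, and let $\fb$ be an
$\fm_o$-primary ideal. There is a projective birational morphism
$\mu\colon W'\to W$, an isomorphism outside $o$, whose fibre over $o$ is a
prime divisor $E$ with the following properties: $-E$ is $\bq$-Cartier and
$\mu$-ample, $(W',E)$ is plt, and $A_W(E)=\lct(\fb)\ord_E(\fb)$. The divisor
$E$ is called a Koll\'ar component. The associated graded ring of $\ord_E$ is
finitely generated and has klt spectrum
\cite[Proposition~2.10 and \S2.4]{lx}.

\item[(DW)] Let $S$ be a normal graded domain of dimension at least two, and
let $T$ be a homogeneous fraction of degree one. Then
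$S=\bigoplus_m H^0(F,\lfloor mH\rfloor)T^m$ for $F=\proj S$ and an ample
$\bq$-Cartier $\bq$-divisor $H=\sum(p_V/q_V)V$, written in lowest terms
\cite{dem}. Here $p_V$ is the order of $T$ along the cone over $V$, and $q_V$
is the highest common factor of the degrees of the nonzero homogeneous
functions on that cone. If $S$ is Gorenstein with $\omega_S\cong S(a)$, then
$K_F+\sum(1-1/q_V)V-aH$ is a principal divisor \cite{wat}.

\item[(BAB)] For every $n$ there are positive integers $\ell$ and $v$ such that
every Fano $(n+1)$-fold $F$ with canonical singularities has $-\ell K_F$ very
ample and $(-K_F)^{n+1}\leq v$ \cite{bab,biranti}.
\end{itemize}

We also need some standard properties of cones. Write
$R=\bigoplus_m H^0(X,\cO_X(mD))T^m\subset\bc(X)[T]$.

\begin{lemma}
\label{cone}
Let $X$ be a normal projective variety of dimension $n\geq1$ with a
polarisation $D$. Let $\Omega_X$ be a rational $n$-form with divisor $aD$,
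where $a\in\bz$.
\begin{enumerate}
\item The form $\Omega=T^{-a}\Omega_X\wedge dT/T$ generates $\omega_Y$.
\item $X$ is klt if and only if $Y\setminus o$ is klt. For a prime divisor $H$,
the pair $(X,H)$ is plt if and only if its inverse image in $Y\setminus o$ is
plt.
\item If $X$ is Calabi--Yau, then $Y$ is Gorenstein and lc. It has exactly one
lc place, whose valuation ideals are the ideals $R_{\geq i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over the smooth locus of $X$, the map $Y\setminus o\to X$ is a $\gm$-bundle.
Its fibre coordinate is $T/h$, where $h$ is a local equation of $D$. The
complement of this bundle has codimension at least two, and (1) follows.

For $0\neq f\in R_\ell$ with $\ell>0$, put $Z=\{f=1\}\subset Y$. The map
$\gm\times Z\to\{f\neq0\}$ is an \'etale cover, and
$Z\to Z/\mu_\ell\subset X$ is \'etale in codimension one. This gives (2), by
\cite[Proposition~5.20]{km}.

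For (3), let $\widetilde Y=\spec_X\bigoplus_{m\geq0}\cO_X(mD)$, with zero
section $X_0$. The form $\Omega$ has a simple pole along $X_0$, so
$(\widetilde Y,X_0)\to Y$ is crepant. Locally $(\widetilde Y,X_0)$ is the
quotient of $(Z\times\ba^1,Z\times0)$ by a finite group acting freely in
codimension one, so it is plt. Finally $H^i(X,\cO_X(mD))=0$ for $0<i<n$ and all
$m\in\bz$, by (KV), Serre duality and the definition. Thus $R$ is
Cohen--Macaulay, and it is Gorenstein by (1).
\end{proof}

\section{The finiteness theorem}

\subsection{The statement}

Throughout this section, $(X,D)$ is a polarised Calabi--Yau $n$-fold with ring
$R$ and cone $Y$.

A \emph{format} for $(X,D)$ is a graded ring $S$, together with a homogeneous
regular sequence $g_1,\ldots,g_c$ of positive degrees and a graded isomorphism
$S/(g_1,\ldots,g_c)\cong R$. It is \emph{trivial} if $S\to R$ has a section as
a map of graded rings. In that case $S=R[g_1,\ldots,g_c]$, so $\proj S$ is a
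cone over $X$ itself. The regular pullback of a positively graded key variety
$V\subset\ba^M$ by a graded map $\varphi\colon\ba^N\to\ba^M$, as in \cite{bkz},
is a format in our sense: take the ring of $V\times\ba^N$ and the equations of
the graph of $\varphi$.

Borrowing Reid's word for an anticanonical divisor, we call $(X,D)$ an
\emph{elephant} if $R\cong R(F,-K_F)/(t)$, where $F$ is a Fano $(n+1)$-fold
with canonical singularities and $0\neq t\in H^0(F,-K_F)$.

A \emph{deformation} of the cone is the local ring $\cO=\cO_{W,o}$ at a closed
point of a scheme $W$ of finite type, together with a nonzerodivisor $t$ and an
isomorphism $\cO/(t)\cong\cO_{Y,o}$. It need not be graded. The ring $\cO$ is
normal and Gorenstein, because $\cO_{Y,o}$ is. We shrink $W$ around $o$ when
needed, and write $Y$ also for $\{t=0\}\subset W$.

The deformation is \emph{equisingular} if there is a multiplicative filtration
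$\cO=\fa_0\supset\fa_1\supset\cdots$ by ideals such that $t$ is a
nonzerodivisor on each $\cO/\fa_i$, and $\fa_i$ maps onto
$R_{\geq i}\cO_{Y,o}$. Then $\fa_1$ defines a smooth curve transverse to $Y$,
and $\bigoplus\fa_i/\fa_{i+1}$ is a flat family of graded rings over this curve
with central fibre~$R$.

\begin{theorem}
\label{main}
For a polarised Calabi--Yau $n$-fold $(X,D)$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $(X,D)$ has a nontrivial format;
\item[\rm(b)] its cone has a deformation whose total space is klt at $o$;
\item[\rm(c)] $(X,D)$ is an elephant.
\end{enumerate}
For each $n$, the pairs satisfying these conditions form finitely many
families. They include all pairs whose cone is smoothable. For every other
pair, all deformations of the cone are equisingular.
\end{theorem}

\subsection{The outline of the proof}

Given a deformation $W$, we extract an anti-ample divisor $E$ consisting of lc
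places of $(W,Y)$. Since $Y$ has only one lc place, $E$ must cut out that place
on the birational transform of $Y$. Vanishing then shows that the filtration by
order along $E$ lifts the grading of $R$, up to a scale factor.

There are two cases. If $W$ is klt, then $E$ lies over the point $o$, and the
associated graded ring gives the Fano variety $F$. If $W$ is not klt, then $E$
lies over a curve, and the filtration shows that the deformation is
equisingular. When $W$ is also graded, this filtration splits the deformation.
Formats with several equations are treated by restricting to one-parameter
orbits.

\subsection{A partial resolution of the total space}

Fix a deformation $W$ of the cone. By Lemma~\ref{cone} and (IA), we may assume
that $(W,Y)$ is lc. It is plt near $Y\setminus o$, and it is not plt at $o$.
Every divisor $G$ with centre in $Y$ satisfies
\begin{equation}
\label{inY}
A_W(G)\geq\ord_G(t)>0.
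\end{equation}
In particular, $W$ is klt as soon as $W\setminus Y$ is klt.

\begin{lemma}
\label{extract}
After shrinking $W$, there is a projective birational morphism
$\mu\colon W'\to W$ from a klt variety, with reduced exceptional divisor
$E\neq0$, such that:
\begin{enumerate}
\item $-E$ is $\bq$-Cartier and $\mu$-ample;
\item the image of each component of $E$ meets $Y$ exactly in $o$;
\item if $Y'$ is the birational transform of $Y$, then for some integer
$b\geq0$,
\[ \mu^*Y=Y'+bE,\qquad K_{W'}+E+Y'=\mu^*(K_W+Y). \]
\end{enumerate}
If $W$ is klt at $o$, then $E$ is a Koll\'ar component and $b>0$. Otherwise
$b=0$.
\end{lemma}

\begin{proof}
Suppose first that $W$ is klt. Then $(W,Y)$ has an lc place $G$ with centre
$o$. Put $\fb=(t)+\fm_o^e$, where $e=\ord_G(t)$. We have $\lct(\fb)\geq1$
because $t\in\fb$, and $G$ shows that equality holds. The Koll\'ar component
given by (KC) satisfies
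\[ A_W(E)=\ord_E(\fb)\leq\ord_E(t)\leq A_W(E). \]
So (3) holds with $b=A_W(E)$, and the other assertions are part of (KC).

Suppose now that $W$ is not klt at $o$. Shrink $W$ so that all its lc centres
contain $o$. They meet $Y$ only in $o$, and by \eqref{inY} none of them is
contained in $Y$. Take a $\bq$-factorial dlt modification $\nu\colon Z\to W$
\cite[Theorem~1.34]{kollar}. Thus $Z$ is klt and $K_Z+E_Z=\nu^*K_W$, where
$E_Z$ is the reduced exceptional divisor. Let $W'$ be the log canonical model
of $(Z,0)$ over $W$, which exists by \cite[Theorem~1.2]{bchm}. It is klt, and
$K_{W'}=\mu^*K_W-E$ is $\mu$-ample. Since $W$ is not klt, $E\neq0$. The
components of $E$ are lc places of $W$, so (2) and (3) hold with $b=0$.
\end{proof}

\subsection{Restriction to the central fibre}

Put $\fa_i=(\mu_*\cO_{W'}(-iE))_o\subset\cO$, so that $\fa_i=\cO$ for $i\leq0$.

\begin{proposition}
\label{restrict}
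The divisor $E$ is irreducible. There is an integer $r\geq1$, equal to $1$ if
$b=0$, such that for all $i\geq0$ the sequence
\[ 0\longrightarrow\fa_{i-b}\stackrel{t}{\longrightarrow}\fa_i
   \longrightarrow R_{\geq\lceil i/r\rceil}\,\cO_{Y,o}\longrightarrow0 \]
is exact.
\end{proposition}

\begin{proof}
Since $-E$ is $\mu$-ample, the exceptional locus of $\mu$ is $E$. Hence
$Y'\setminus E\cong Y\setminus o$. Both $E$ and $Y'$ are $\bq$-Cartier, so by
(CM) the sheaves
\[ \mathcal Q_i=\cO_{W'}(-iE)/\cO_{W'}(-iE-Y')\subset\cO_{Y'},\qquad i\geq0, \]
are Cohen--Macaulay. The case $i=0$ shows that $Y'$ is Cohen--Macaulay.

Every component of $E$ meets $Y'$. For $b=0$, this follows from
Lemma~\ref{extract}(2) and $Y'=\mu^*Y$. For $b>0$, it follows from
$E=\mu^{-1}(o)$. The intersection $E\cap Y'$ has pure codimension two in $W'$.

At a generic point of $E\cap Y'$, the pair $(W',E+Y')$ is an lc surface pair
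whose reduced boundary has at least two branches. By the classification of such
pairs (\cite[Theorem~4.15]{km}, \cite[\S3.3]{kollar}), its transverse type is
\begin{equation}
\label{surface}
(\ba^2,\{xy=0\})/\mu_r,\qquad E=\{x=0\},\quad Y'=\{y=0\},
\end{equation}
where $\mu_r$ acts diagonally, and freely outside the origin. So $Y'$ is
regular at these points, and is therefore normal by Serre's criterion.

By \eqref{surface}, each component of $E\cap Y'$ has coefficient one in the
different on $Y'$. By Lemma~\ref{extract}(3) and adjunction, each is an lc
place of $Y$. Lemma~\ref{cone}(3) now shows that $E\cap Y'$ has a single
component $X_0$, and that $\mu_*\cO_{Y'}(-jX_0)$ is the ideal $R_{\geq j}$.
Only one branch of $E$ passes through the generic point of $X_0$, so $E$ is
irreducible. If $b=0$, then $Y'$ is Cartier, which forces $r=1$.

In \eqref{surface}, the function $x^r$ is a local parameter on $Y'$. Thus
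$\mathcal Q_i$ agrees with $\cO_{Y'}(-\lceil i/r\rceil X_0)$ in codimension
one. Both sheaves are reflexive, so they are equal. For $i\geq1$, the divisor
\[ (-iE-Y')-K_{W'}=-(i-1)E-\mu^*(K_W+Y) \]
is $\mu$-nef, and it is $\mu$-big since $\mu$ is birational. By (KV),
$R^1\mu_*\cO_{W'}(-iE-Y')=0$. This proves surjectivity on the right for
$i\geq1$, and the case $i=0$ is clear. The kernel is $\fa_i\cap(t)$, which
equals $t\fa_{i-b}$ because $\ord_E$ is a valuation with $\ord_E(t)=b$.
\end{proof}

Taking $b=0$, we obtain the following.

\begin{corollary}
\label{equi}
If $W$ is not klt at $o$, then the deformation is equisingular. The filtration
is given by the order along an lc place $E$ of $W$.
\end{corollary}

\subsection{Graded deformations}

\begin{lemma}
\label{graded}
Let $S$ be a graded ring with a nonzerodivisor $t$ of degree one such that
$S/(t)=R$. If $\spec S[1/t]$ is klt, then $(X,D)$ is an elephant. Otherwise
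$S\to R$ has a graded section, and $S=R[t]$.
\end{lemma}

\begin{proof}
The ring $S$ is a normal Gorenstein domain, and $\omega_S\cong S(-1)$ by
adjunction. Put $W=\spec S$. The pair $(W,Y)$ is lc near the vertex, and hence
everywhere, by the $\gm$-action.

Suppose that $W\setminus Y$ is klt. Then $(W,Y)$ is plt outside the vertex.
Apply (DW) with $T=t$. The divisor of $t$ is the prime divisor $Y$, and
$R_m\neq0$ for all large $m$. Hence $S=R(F,X)$ with $F=\proj S$, and
$K_F+X\sim0$. By Lemma~\ref{cone}(2), the pair $(F,X)$ is plt. Its log
discrepancies are integers, since $K_F+X$ is Cartier. They are therefore at
least $1$ for exceptional divisors, and so $F$ is canonical. Since $-K_F\sim X$
is ample, $(X,D)$ is an elephant.

Suppose that $W\setminus Y$ is not klt. The non-klt locus is closed and
$\gm$-invariant, so it contains the vertex. Take $E$ from
Corollary~\ref{equi}. An lc place is a monomial valuation on an equivariant log
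resolution, so $\ord_E$ is $\gm$-invariant. Thus the ideals
$I_i=\{f\in S:\ord_E f\geq i\}$ are homogeneous. They map onto $R_{\geq i}$,
since this holds after localising at the vertex.

Write a nonzero homogeneous element of $S$ as $f=t^jf'$ with $f'\notin(t)$.
Since $\ord_E(t)=0$, and the image of $f'$ in $R$ is nonzero,
\begin{equation}
\label{opposite}
\ord_E f=\ord_E f'\leq\deg f'=\deg f-j.
\end{equation}
Let $x_1,\ldots,x_N$ be homogeneous generators of $R$, of degrees $w_i$. Lift
$x_i$ to a homogeneous element $\tilde x_i\in I_{w_i}$ of degree $w_i$. If
$\phi$ is a homogeneous relation of degree $e$ among the $x_i$, then
$\phi(\tilde x)$ has degree $e$, lies in $I_e$, and is divisible by $t$. By
\eqref{opposite} it is zero. So $x_i\mapsto\tilde x_i$ is a section. The
induced map $R[t]\to S$ is surjective by Nakayama's lemma, and it is injective
because the two rings have the same Hilbert series.
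\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{(c) implies (a) and (b).} Take $S=R(F,-K_F)$. By Lemma~\ref{cone}(2),
$\spec S$ is klt outside the vertex, and by \eqref{inY} it is klt at the
vertex too. This gives (b). The format is nontrivial, because $\spec R[t]$ is
not klt.

\medskip

\emph{(b) implies (c).} Take the Koll\'ar component $E$ of
Lemma~\ref{extract}, and put $B=\bigoplus_{i\geq0}\fa_i/\fa_{i+1}$. This is a
graded domain, and $\spec B$ is klt by (KC). Let $\bar t\in B_b$ be the class
of $t$. By Proposition~\ref{restrict}, the degree $i$ part of $B/(\bar t)$ is
\[ R_{\geq\lceil i/r\rceil}/R_{\geq\lceil (i+1)/r\rceil}. \]
Thus $B/(\bar t)$ is the ring $R$ with all degrees multiplied by $r$.

It remains to adjust the degrees. Put $B'=B[\sigma]/(\sigma^b-\bar t)$, with
$\deg\sigma=1$. Then $\sigma$ is a nonzerodivisor and $B'/(\sigma)=B/(\bar t)$.
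So a homogeneous element of $B'$ whose degree is not a multiple of $r$ is
divisible by $\sigma$. Define
\[ S=\bigoplus_{i\geq0}B'_{ri},\qquad t'=\sigma^r, \]
where $B'_{ri}$ is placed in degree $i$. We have just seen that
$\sigma B'\cap S=t'S$. Hence $S/(t')=R$ with its original grading, and
$\deg t'=1$.

Both $\spec B'[1/\sigma]$ and $\spec S[1/t']$ are isomorphic to
$\gm\times\spec B'/(\sigma-1)$. The first is \'etale over $\spec B$, so both
are klt. By Lemma~\ref{graded}, $(X,D)$ is an elephant.

\medskip

\emph{(a) implies (c).} Suppose that $(X,D)$ is not an elephant, and let
$(S;g_1,\ldots,g_c)$ be a format. We show that it is trivial. The ring $S$ is
free over the graded polynomial ring $P=\bc[g_1,\ldots,g_c]$. For
$p\in\bc^c$, define $P\to\bc[t]$ by $g_i\mapsto p_it^{\deg g_i}$, and put
$S_p=S\otimes_P\bc[t]$. Lemma~\ref{graded} gives $S_p=R[t]$ for every $p$.

We construct compatible graded maps $\psi_e\colon R\to S/P_{\geq e}S$, starting
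from the identity $\psi_1$. The ring $S/P_{\geq e+1}S$ is a square-zero
extension of $S/P_{\geq e}S$ by $R\otimes P_e$. Let $I$ be the ideal of
relations among a set of homogeneous generators of $R$. Lift the images of
these generators under $\psi_e$ and evaluate the relations on the lifts. This
gives a class of degree zero
\[ \kappa\in T^1_R\otimes P_e, \]
where $T^1_R$ is the quotient of $\operatorname{Hom}(I/I^2,R)$ by the maps
induced by derivations of the polynomial ring. The class $\kappa$ vanishes if
and only if $\psi_e$ lifts, and in that case there is a graded lift.

The value $\kappa(p)\in T^1_R$ is the obstruction to lifting the induced map
$R\to S_p/(t^e)=R[t]/(t^e)$ to $R[t]/(t^{e+1})$. This map extends to a
$\bc[t]$-automorphism of $R[t]/(t^e)$ which is the identity modulo $t$. In
characteristic zero, such an automorphism has the form
$\exp(\sum_{0<i<e}t^i\delta_i)$ with $\delta_i$ derivations of $R$. The same
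formula defines a lift modulo $t^{e+1}$. So $\kappa(p)=0$ for all $p$, and
therefore $\kappa=0$.

The ring $S/P_{\geq e}S$ agrees with $S$ in degrees below $e$. Hence the
$\psi_e$ define a graded section $R\to S$, as required.

\medskip

\emph{Finiteness.} Let $R=S/(t)$ with $S=R(F,-K_F)$, and take $\ell$ and $v$
from (BAB). Choose $n+2$ elements of $S_\ell$ without common zeros on $F$.
Since $S$ is Cohen--Macaulay, it is free over the polynomial ring they
generate. Comparing Hilbert series shows that the rank is
$\ell^{n+2}(-K_F)^{n+1}\leq\ell^{n+2}v$. Since $\omega_S\cong S(-1)$, the
elements of a homogeneous basis have degree at most $(n+2)\ell-1$.

Thus the number $N$ and the degrees $w_i$ of minimal generators of $R$ are
bounded in terms of $n$. The minimal free resolution of the Gorenstein ring $R$
is self-dual and ends in degree $\sum w_i$. So the relations have degree at
most $\sum w_i$, and their number is bounded as well.

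\medskip

Finally, the total space of a smoothing is klt by \eqref{inY}, so a smoothable
cone satisfies (b). If (b) fails, then every deformation is equisingular by
Corollary~\ref{equi}.
\end{proof}

\section{The weights}

\subsection{The statement}

Let $w=(w_1,\ldots,w_N)$ be positive integers with highest common factor one,
and put $d=\sum w_i$. Following \cite{ks}, we call $w$ an \emph{IP weight
system} if $(1,\ldots,1)$ is an interior point of the convex hull of the
exponents of the monomials of degree $d$. The interior is taken in the
hyperplane $\langle m,w\rangle=d$. Equivalently, for every
$u\in\bq^N\setminus\bq w$ there is a monomial $x^m$ with
\begin{equation}
\label{ip}
\langle m,w\rangle=d,\qquad \langle m,u\rangle<u_1+\cdots+u_N.
\end{equation}
Sylvester's sequence is defined by $s_0=2$ and $s_{i+1}=s_i(s_i-1)+1$.

\begin{theorem}
\label{weights}
Let $X$ be a projective klt variety of dimension $n\geq1$, with a polarisation
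$D$ such that $K_X\sim aD$ for an integer $a\geq0$. Let $w_1,\ldots,w_N$ be the
degrees of a minimal set of homogeneous generators of $R(X,D)$. Then
\[ (1^a,w_1,\ldots,w_N) \]
is an IP weight system.

Conversely, every IP weight system of length $N\geq3$ is the list of degrees of
minimal generators for a polarised Calabi--Yau variety.
\end{theorem}

The ring $R(X,D)$ is not assumed to be Cohen--Macaulay. The first assertion
therefore applies also to abelian and holomorphic symplectic varieties, and,
with $a=1$, to all canonical models of varieties of general type. The converse
is essentially known \cite{acg}, and we include its short proof.

\begin{corollary}
\label{bound}
In the situation of Theorem~\ref{weights}, the space $\bp(1^a,w_1,\ldots,w_N)$
is well formed and has canonical singularities. Moreover,
\[ a+w_1+\cdots+w_N\leq(s_{a+N-2}-1)(2s_{a+N-2}-3). \]
For $a=0$, the bound is attained for every $N\geq3$.
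\end{corollary}

For a hypersurface, the monomials in \eqref{ip} come from its equation. In
higher codimension we take them from Jacobian determinants and from Koszul
homology. Denote the minimal generators by $x_1,\ldots,x_N$. For
$I\subset\{1,\ldots,N\}$, write
\[ x_I=\prod_{i\in I}x_i,\quad dx_I=\bigwedge_{i\in I}dx_i,\quad
   w_I=\sum_{i\in I}w_i,\quad u_I=\sum_{i\in I}u_i. \]

\subsection{Monomials from Jacobian determinants}

\begin{lemma}
\label{jacobian}
Let $u\in\bz^N$ satisfy $u_i\leq0$ for all $i$, and put
$\Sigma=\{i:u_i=0\}$. If $a=0$, assume that $\Sigma\neq\emptyset$. Then at
least one of the following holds:
\begin{enumerate}
\item there are a set $J$ of $n+1$ indices and a monomial $x^m$ of degree
$w_J+a$ with $\langle m,u\rangle<u_J$;
\item $R$ is finite over the subring generated by the $x_i$ with $i\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y_i=s^{-u_i}x_i$, and let $B\subset R[s]$ be the subring generated by $s$
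and the $y_i$. Then $B[1/s]=R[s,1/s]$. Let $\bar B$ be the normalisation of
$B$. Let $G$ be a component of $\{s=0\}\subset\spec\bar B$, and put
$v=\ord_G/\ord_G(s)$. Then $v(x_i)\geq u_i$ for all $i$.

The divisor $G$ has dimension $n+1$ and is finite over its image in $\spec B$.
So there is a set $J$ of $n+1$ indices such that the $y_j$ with $j\in J$ are
algebraically independent on $G$. In particular $v(x_j)=u_j$ for $j\in J$. The
form
\[ \eta=\frac{ds}{s}\wedge\frac{dy_J}{y_J}
       =\frac{ds}{s}\wedge\frac{dx_J}{x_J} \]
has nonzero residue along $G$, so $\ord_G\eta=-1$. By Lemma~\ref{cone}(1),
$dx_J=f\,\Omega$ for a nonzero element $f\in R$ of degree $w_J+a$.

To compute $v(f)$, regard $G$ as a divisor over
$Z=X\times\bp^1_s\times\bp^1_T$. Let $\Delta$ be the sum of the four divisors
$s=0,\infty$ and $T=0,\infty$. Since $X$ is klt, the pair $(Z,\Delta)$ is lc,
and all its lc centres dominate $X$. Let $\alpha\geq0$ be the log discrepancy
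of $G$ for this pair, and let $\xi$ be the generic point of the centre of $v$
on $X$.

Choose $\ell>0$ such that $\ell D$ is Cartier, with local equation $h$ at
$\xi$. Put
\[ z=T^\ell/h,\qquad \tau=v(z)/\ell,\qquad
 \theta=h^{-a}\Bigl(\frac{ds}{s}\wedge\Omega_X\wedge\frac{dT}{T}\Bigr)^{\otimes\ell}. \]
The form $\theta$ generates $\cO_Z(\ell(K_Z+\Delta))$ over a neighbourhood of
$\xi$, so $\ord_G\theta=\ell(\alpha-1)$. Taking orders along $G$ in the
identity $\eta^{\otimes\ell}=(f/x_J)^\ell z^{-a}\theta$, we find
\begin{equation}
\label{vf}
v(f)=u_J+a\tau-\frac{\alpha}{\ord_G(s)}.
\end{equation}

Each $x_i^\ell/z^{w_i}$ is a function on $X$ which is regular at $\xi$. Hence
$v(x_i)\geq w_i\tau$, with equality if $\xi$ is the generic point of $X$.
Taking $i\in J$ gives $\tau\leq0$. So $v(f)\leq u_J$ by \eqref{vf}.

Suppose that $v(f)<u_J$. Write $f$ as a linear combination of monomials of
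degree $w_J+a$. One of them satisfies
$\langle m,u\rangle\leq v(x^m)\leq v(f)$, and (1) holds.

Otherwise $\alpha=0$ and $a\tau=0$. Then $\xi$ is the generic point of $X$, so
$v(x_i)=w_i\tau$ for all $i$. We claim that $\tau=0$. This is clear if $a>0$.
If $a=0$, any $i\in\Sigma$ gives $w_i\tau=v(x_i)\geq0$, which proves the claim.
Thus $v(x_i)=0$ for all $i$.

If (1) fails, this conclusion holds for every $G$. The $x_i$ then have no poles
on $\spec\bar B$, so they are integral over $B$. Grade $B$ by the degree in
$s$. Its degree zero part is generated by the $x_i$ with $i\in\Sigma$. Taking
the degree zero parts of the equations of integral dependence gives~(2).
\end{proof}

\subsection{Monomials from Koszul homology}

\begin{lemma}
\label{koszul}
Suppose that $R$ is finite over the subring generated by the $x_i$ with
$i\in\Sigma$, and let $j\notin\Sigma$. Then there is a subset $I\subset\Sigma$
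with $w_I+a-w_j\geq0$. If $a=0$, it can be chosen so that $w_I-w_j$ is the
degree of a monomial in $x_1,\ldots,x_N$, possibly the monomial $1$.
\end{lemma}

\begin{proof}
The $x_i$ with $i\in\Sigma$ have no common zero on $X$. The degree $w_j$ part
of their Koszul complex gives a complex of sheaves with terms
\[ \mathcal K_p=\bigoplus_{I\subset\Sigma,\ |I|=p}\cO_X\bigl((w_j-w_I)D\bigr). \]
It is exact, because on $\{x_i\neq0\}$ it is a graded piece of a Koszul complex
over $R[1/x_i]$ in which one of the elements is a unit.

By minimality, $x_j$ does not lie in the ideal generated by the $x_i$ with
$i\in\Sigma$. So $H^0(\mathcal K_1)\to H^0(\mathcal K_0)$ is not surjective.
Splitting the complex into short exact sequences, we find that
$H^{p-1}(\mathcal K_p)\neq0$ for some $p\geq2$. Thus
\[ H^q(X,\cO_X(eD))\neq0,\qquad e=w_j-w_I, \]
for some $q\geq1$ and some $I\subset\Sigma$. By (KV) we have $e\leq a$, which
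is the first assertion.

Now let $a=0$. If $e=0$, take the monomial $1$. If $e<0$, Serre duality gives
$H^{n-q}(X,\cO_X(-eD))\neq0$. Then $q=n$ by (KV), and so $R_{-e}\neq0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{weights}]
Introduce variables $t_1,\ldots,t_a$ of degree one, and put $d=a+\sum w_i$. The
$w_i$ have highest common factor one, since $R_m\neq0$ for large $m$. Let $u$
be a rational weighting of all $a+N$ variables, not proportional to the degree.
We need a monomial of degree $d$ whose $u$-weight is smaller than that of the
product of all the variables. We are free to add a multiple of the degree to
$u$, and to multiply $u$ by a positive number.

If $a=0$, arrange that $\max u_i/w_i=0$. If $a>0$, reorder the $t_i$ and
arrange that $u(t_1)=\min_i u(t_i)=0$. In the second case, if some variable has
positive $u$-weight, then replacing it in the product by the power of $t_1$ of
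the same degree gives the required monomial. So in both cases we may assume
that $u$ vanishes on the $t_i$, is nonzero, and satisfies the hypotheses of
Lemma~\ref{jacobian}.

In case (1) of that lemma, the monomial $x^m\prod_{i\notin J}x_i$ has the
required properties. In case (2), choose $j$ with $u_j<0$. By
Lemma~\ref{koszul}, there are a subset $I\subset\Sigma$ and a monomial $M$ of
degree $w_I+a-w_j$; if $a>0$, we take $M$ to be a power of $t_1$. The monomial
$x_jM\prod_{i\notin I}x_i$ has degree $d$. Since $u_I=0$ and $u(M)\leq0$, its
$u$-weight is at most $u_j+\sum u_i<\sum u_i$. This proves the first assertion.

For the converse, let $f$ be a general polynomial of degree $d=\sum w_i$, and
put $Y=\{f=0\}\subset\ba^N$. Take a toric log resolution of the ideal generated
by the monomials of degree $d$. By Bertini's theorem, the moving part of the
pullback of $Y$ is smooth and transverse to the toric boundary. The toric
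divisor with primitive vector $u$ has log discrepancy
$\sum u_i-\min_m\langle m,u\rangle$ for $(\ba^N,Y)$. By \eqref{ip} this is
positive unless $u=w$, and in that case the centre is the origin.

Hence $(\ba^N,Y)$ is plt outside the origin, and $Y$ contains no coordinate
hyperplane. So $Y$ is klt outside the origin. Being a hypersurface of dimension
at least two, it is normal. Its ring is Gorenstein with $a=0$, so (DW) shows
that $K_X+\sum(1-1/q_V)V$ is principal on $X=\proj\bc[x]/(f)$. This forces all
$q_V=1$. Thus the ring is $R(X,D)$ for a Weil divisor $D$, and $K_X\sim0$.

By Lemma~\ref{cone}(2), $X$ is klt, and hence canonical. The intermediate
cohomology of $\cO_X$ vanishes because the ring is Cohen--Macaulay. The
generators are minimal because $d>w_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bound}]
Let $w$ be any IP weight system, of length $L$. Suppose that a prime $p$
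divides all the weights except $w_i$. Then every monomial of degree $d$ has
$m_i\equiv1$ modulo $p$. This contradicts \eqref{ip} for the $i$th basis
vector. So $\bp(w)$ is well formed.

A toric divisor over $\bp(w)$ is given by a vector $u\in\bz^L\setminus\bq w$
whose class in $\bz^L/\bz w$ is primitive. Its log discrepancy is $\sum u'_i$,
where $u'=u-(\min_i u_i/w_i)\,w\geq0$. For $m$ as in \eqref{ip},
\[ \sum u'_i\geq\sum u'_i-\langle m,u'\rangle
   =\sum u_i-\langle m,u\rangle\geq1. \]
So $\bp(w)$ is canonical.

By \cite[Theorem~1.2]{liu}, the weights of a well formed canonical weighted
projective space of dimension $L-1$ have sum at most
$(s_{L-2}-1)(2s_{L-2}-3)$. This gives the bound. For $a=0$, equality holds for
the Calabi--Yau hypersurface of Esser, Totaro and Wang \cite{etw},
\[ X_d\subset\bp(d/s_0,\ldots,d/s_{N-3},\,s_{N-2}-1,\,s_{N-2}-2), \]
of degree $d=(s_{N-2}-1)(2s_{N-2}-3)$.
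\end{proof}

\subsection{Examples}

\begin{example}
For $n=1$, the variety $F$ of Theorem~\ref{main} is a del Pezzo surface with
Du Val singularities, and $\deg D=K_F^2\leq9$. So an elliptic curve of degree
at least $10$ has only trivial formats, and its cone has only equisingular
deformations. This recovers Pinkham's bound.
\end{example}

\begin{example}
The threefolds in \cite[Examples~3.4--3.6]{bs} have weights
\[ (1^3,3^2,5,9),\qquad(1^2,2,3^4,5),\qquad(1^2,2^4,3^2,4). \]
By Theorem~\ref{weights} and its proof, the general hypersurfaces of degrees
$23$, $21$ and $20$ in the same spaces are Calabi--Yau varieties of dimensions
$5$, $6$ and $7$.

The first and third threefolds have formats built on the cones over
$\mathrm{Gr}(2,5)$ and $\mathrm{OGr}(5,10)$. Cones over flag varieties have
rational singularities, whereas $Y\times\ba^c$ does not. Any format built on
such a cone is therefore nontrivial, and these two threefolds are elephants.
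For the same reason, all weighted flag varieties of all reductive groups, with
all positive gradings, together give only finitely many families of
Calabi--Yau threefolds.
\end{example}

\begin{example}
For $N=4,5,6$ and $a=0$, the bound in Corollary~\ref{bound} is $66$, $3486$ and
$6521466$. For $N=5$, Theorem~\ref{weights} shows that the weights of every
polarised K3 surface of codimension two with Du Val singularities occur in the
list of $184026$ IP weight systems of \cite{ks}. In general the corollary gives
a stopping condition for the searches in \cite{bkz}, although it is too large
for practical use.
\end{example}

\begin{remark}
\label{limits}
Theorem~\ref{main} does not bound all Calabi--Yau varieties. It concerns the
pair $(X,D)$, and since the degree of an elephant is bounded, $(X,mD)$ is never
an elephant for large $m$. Nor does the theorem cover a construction, such as a
sequence of unprojections and deformations, unless the resulting ring has a
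nontrivial format.

It does restrict any sequence of Calabi--Yau threefolds in pairwise distinct
deformation families. For every choice of polarisations, all but finitely many
members must have only trivial formats and non-smoothable cones. By
Corollary~\ref{bound}, their codimensions must also tend to infinity.
\end{remark}

\end{document}
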